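\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\renewcommand\P{\mathbb P}
\newcommand\E{\mathbb E}
\newcommand\e{\mathrm e}
\newcommand\one{\mathbf 1}
\newcommand\eps{\varepsilon}
\newcommand\vphi{\varphi}
\newcommand\La{\Lambda}
\newcommand\Th{\Theta}

\begin{document}

\title{Optimal labeled eigensystems for the Anderson model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elgart and Klein proved that at high disorder the eigenfunctions of the Anderson model in a box of side $L$ can be labeled by the sites, so that each decays exponentially beyond distance $L^\tau$ from its label. We construct a labeling whose estimates do not depend on the volume. It also exists on $\Z^d$, as a translation covariant function of the potential, and it requires only the decay of fractional moments. In a box, $L^\tau$ is replaced by $C\log L$, and every eigenfunction has modulus at least $(\log L)^{-\frac{d+1}{2d}-o(1)}$ at its own label. We show that both bounds are optimal.
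\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The Anderson model \cite{An} is the random operator $H=-\eps\Delta+V$ on $\ell^2(\Z^d)$. For $\eps=0$ there is exactly one eigenfunction for each site. For small $\eps>0$ the eigenfunctions still decay exponentially, but the usual statements of localization do not say whether the correspondence with the sites survives. Several eigenfunctions may peak at one site, and one eigenfunction may have several distant peaks.

Elgart and Klein \cite[Theorem 1.6]{EK1} recovered the correspondence in finite volume. Suppose that the single-site distribution is H\"older continuous of order $\alpha>\frac12$ and that $\eps$ is small. They showed that, with probability at least $1-\e^{-L^\xi}$, the eigenvalues in a box of side $L$ are $\e^{-L^\beta}$-separated, and the eigenfunctions can be indexed by the sites so that
\[
|\vphi_x(y)|\le \e^{-m\|y-x\|}\quad\text{whenever}\quad \|y-x\|\ge\lfloor L^\tau\rfloor .
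\]
Here $0<\xi<\beta<\tau<1$ are suitable exponents, and $m\sim\frac14\log\frac1\eps$. Klein and Tsang \cite{KT} obtained every $\xi<1$ at a fixed disorder, and the method was adapted to energy intervals in \cite{EK2,EK3}. For bounded densities and very small $\eps$, Imbrie's iterative diagonalization \cite{I} gives eigenfunctions attached to sites or to resonant blocks, with exponential estimates.

The labels of \cite{EK1,KT} locate an eigenfunction only up to a power of $L$. The estimates therefore degenerate as $L\to\infty$, and they give no lower bound on $|\vphi_x(x)|$. Our main result, Theorem~\ref{main}, removes the dependence on the volume. The distance at which the decay of $\vphi_x$ begins has an exponential tail, and
\[
\P\{|\vphi_x(x)|\le 1/r\}\le\exp\big(-r^{\frac{2d}{d+1}-o(1)}\big).
\]
This holds for every $\alpha>0$ and is not perturbative: it applies whenever fractional moments decay at all energies. On $\Z^d$ the labeling commutes with translations and uses no auxiliary randomness. Theorem~\ref{opt} shows that neither tail can be improved, apart from constants in the first and logarithmic factors in the second.

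The proof starts from the doubly stochastic matrix $\psi(x)^2$, indexed by sites and eigenfunctions. We delete its small entries and return their mass through the large ones by a flow on the lattice. The exponent $\frac{2d}{d+1}$ comes from the isoperimetric inequality that limits this flow. In a box, Birkhoff's theorem then gives a bijection. On $\Z^d$ we adapt the rounding method of Bowen, Kun and Sabok \cite{BKS}, which Tim\'ar \cite{T} applied to Poisson processes.

The results are stated in Section~\ref{secmain}. Sections~\ref{secspace} and~\ref{secprep} contain the probability estimates, and the labeling is constructed in Section~\ref{seclabel}. Optimality is proved in Section~\ref{secopt}. Section~\ref{secexp} verifies the hypothesis of Theorem~\ref{main} for an explicit range of $\eps$. Appendix~\ref{app} collects resolvent formulas.

\section{Main results}\label{secmain}

\begin{definition}
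The Anderson model is the operator $H=-\eps\Delta+V$ on $\ell^2(\Z^d)$, where $\eps>0$, $\Delta$ is the adjacency operator, and $V(x)=\omega_x$. The $\omega_x$ are independent, with a common distribution $\mu$ of bounded support. For some $\alpha\in(0,1]$ and $K<\infty$ we assume $\mu(J)\le K|J|^\alpha$ for all intervals $J$.
\end{definition}

Our notation is as follows.
\begin{itemize}
\item $\|x\|$ is the maximum norm, and $x\sim y$ means that $x$ and $y$ are nearest neighbors. A box $\La_L$ is the set of lattice points in a closed cube of side $L\ge2$. A rectangle is a product of finite intervals of $\Z$.
\item $H_\Th$ is the restriction of $H$ to $\ell^2(\Th)$, and $G_\Th(x,y;z)$ is the kernel of $G_\Th(z)=(H_\Th-z)^{-1}$. We fix a compact interval $\Sigma$ containing the spectra of all $H_\Th$.
\item Eigenfunctions are real and normalized, and $\psi$ is identified with $-\psi$.
\item $\La$ denotes either a box or $\Z^d$. Positive constants $c,C$ may change from line to line. They may depend on the model and on $m$, but never on $\La$.
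\end{itemize}

\begin{definition}
We say that $H$ satisfies $\mathrm{FM}(m_*)$, where $m_*>0$, if for some $s\in(0,1)$
\begin{equation}\label{FM}
\E|G_\Th(x,y;E)|^s\le C\e^{-sm_*\|x-y\|}
\end{equation}
for all rectangles $\Th$, all $x,y\in\Th$ and all $E\in\R$.
\end{definition}

This is the usual fractional moment condition. For every $\alpha$ it holds for small $\eps$, with $m_*=\log\frac1\eps-C_{d,\mu}$ \cite{AM,ASFH,AW}.

\begin{definition}
A labeled eigensystem for $H_\La$ is an orthonormal basis $\{\vphi_x\}_{x\in\La}$ of eigenfunctions. For $m>0$ its radii are
\[
R_x(m)=\sup\big\{\|y-x\|;\ |\vphi_x(y)|>\e^{-m\|y-x\|}\big\},\qquad \sup\emptyset=0 .
\]
For $\La=\Z^d$, an object depending measurably on $\omega$ is called covariant if translating $\omega$ translates the object.
\end{definition}

Given $0<\beta<\tau<1$, a box is $m$-localizing in the sense of \cite{EK1} if its eigenvalues are simple and $\e^{-L^\beta}$-separated, and some labeled eigensystem has $\max_xR_x(m)<\lfloor L^\tau\rfloor$. We set
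\[
f(r)=r^{\frac{2d}{d+1}}(\log r)^{-4d-3}\quad\text{for}\quad r\ge2 .
\]

\begin{theorem}\label{main}
Suppose $H$ satisfies $\mathrm{FM}(m_*)$, and let $\La$ be a box or $\Z^d$. Almost surely $H_\La$ has a labeled eigensystem, measurable in $\omega$ and covariant if $\La=\Z^d$, such that for all $0<m<m_*$ and $r\ge2$
\begin{align}
\P\{R_x(m)\ge r\}&\le C\e^{-cr},\label{radius}\\
\P\{|\vphi_x(x)|\le 1/r\}&\le C\e^{-cf(r)}.\label{overlap}
\end{align}
If $\La=\Z^d$ this holds for every $x$. If $\La$ is a box, the left sides are averaged over $x\in\La$.
\end{theorem}

Thus on $\Z^d$ the covariant unitary $\delta_x\mapsto\vphi_x$, with signs chosen so that $\vphi_x(x)>0$, conjugates $H$ to multiplication by a stationary random field. In a box we obtain the following form of \cite[Theorem 1.6]{EK1}.

\begin{corollary}\label{cor}
Suppose $H$ satisfies $\mathrm{FM}(m_*)$, and let $0<m<m_*$, $r\ge2$, $\delta>0$. With probability at least
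\[
1-CL^d\e^{-cr}-CL^{2d}\delta^\alpha,
\]
the eigenvalues of $H_{\La_L}$ are simple and $\delta$-separated, and $\max_xR_x(m)<r$. In particular, for any $0<\beta<\tau<1$ and large $L$,
\begin{equation}\label{fail}
\P\{\La_L\text{ is not $m$-localizing}\}\le CL^{2d}\e^{-\alpha L^\beta}.
\end{equation}
\end{corollary}

The resulting rate $\log\frac1\eps-O(1)$ at high disorder is the best possible. Indeed, if $y=x+re_1$ with $r=\lfloor L/3\rfloor$, an $m$-localizing box satisfies
\[
\eps^r=|\langle\delta_x,H_{\La_L}^r\delta_y\rangle|\le\|H\|^r|\La_L|\e^{-m(r-2L^\tau)},
\]
so $m\le\log(\|H\|/\eps)+o(1)$. The next theorem treats the other parameters.

\begin{theorem}\label{opt}
Suppose $H$ satisfies $\mathrm{FM}(m_*)$, and let $0<m<m_*$.
\begin{enumerate}[(i)]
\item For large $L$ the probability in \eqref{fail} is at least $c\e^{-L^\beta}$. For $\alpha=1$ it therefore equals $\e^{-L^\beta+O(\log L)}$.
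\item Suppose that $\mu$ dominates a positive multiple of Lebesgue measure on some interval, and that $\eps$ is small. With probability tending to one as $L\to\infty$,
\begin{gather}
c\log L\le\min_{\vphi}\max_{x\in\La_L}R_x(m)\le C\log L,\label{optR}\\
\max_{\vphi}\min_{x\in\La_L}|\vphi_x(x)|=(\log L)^{-\frac{d+1}{2d}}(\log\log L)^{O(1)},\label{optO}
\end{gather}
where $\vphi$ ranges over all labeled eigensystems for $H_{\La_L}$.
\end{enumerate}
\end{theorem}

We do not determine the power of $\log\log L$ in \eqref{optO}. Nor do we show that a label on $\Z^d$ can be computed from finitely many $\omega_x$.

The last result makes the admissible disorder explicit in each dimension. Let $\kappa_d$ be the connective constant of $\Z^d$.

\begin{theorem}\label{explicit}
Suppose $\mu$ is supported in $[-1,1]$ and has a density bounded by $K$. If $\eps\le\frac1{16}$ and
\[
\theta:=K\eps\big(4\log\tfrac1\eps+1\big)<1/\kappa_d,
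\]
then $H$ satisfies $\mathrm{FM}(m_*)$ for all $0<m_*<-\log(\theta\kappa_d)$.
\end{theorem}

For the uniform distribution and $\lambda=1/\eps\ge16$, the condition reads $\lambda>\kappa_d(2\log\lambda+\frac12)$. Schenker \cite{S} proved localization under Anderson's condition $\lambda>\kappa_d\,\e\log\lambda$. With the bounds on $\kappa_d$ used in \cite{S}, the threshold falls from $50.3$ to $36.3$ for $d=3$, and from $81.7$ to $59.0$ for $d=4$. On trees of large degree, the replacement of $\e$ by $2$ was predicted in \cite{ACAT} and proved by Bapst \cite{B}.

\section{Probability estimate for eigenvalue gaps}\label{secspace}

We use the spectral averaging estimate (see, e.g., \cite{CGK}): for $x\in\Th\subset\Z^d$ and every interval $J$,
\begin{equation}\label{SA}
\int\langle\delta_x,\one_J(H_\Th)\delta_x\rangle\,\mu(d\omega_x)\le C|J|^\alpha .
\end{equation}
Summing over $x$ gives Wegner's estimate $\P\{\sigma(H_\Th)\cap J\ne\emptyset\}\le C|\Th||J|^\alpha$.

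The restriction $\alpha>\frac12$ in \cite{EK1} comes from a bound of order $\delta^{2\alpha-1}$, due to Klein and Molchanov \cite{KM}, for the following event.

\begin{lemma}\label{gap}
Let $\Th$ be finite. The probability that $H_\Th$ has two eigenvalues, counted with multiplicity, at distance at most $\delta$ is at most $C|\Th|^2\delta^\alpha$.
\end{lemma}

\begin{proof}
Let $U_x$ be the closed $\delta$-neighborhood of $\sigma(H_{\Th\setminus\{x\}})$. By interlacing, two such eigenvalues lie in $U_x$ for every $x$. Hence
\[
\sum_{x\in\Th}\langle\delta_x,\one_{U_x}(H_\Th)\delta_x\rangle\ge2 .
\]
The set $U_x$ does not depend on $\omega_x$, so by \eqref{SA} each term has expectation at most $C|\Th|\delta^\alpha$.
\end{proof}

\section{Preparation for the labeling}\label{secprep}

In Sections~\ref{secprep}--\ref{secopt} we assume $\mathrm{FM}(m_*)$. The function $G_\Th(x,y;\cdot)$ is rational with simple real poles, so $|G_\Th|^s$ is dominated by the Poisson integral of its boundary values. Thus \eqref{FM} also holds at complex energies.

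\subsection{Decay between two sites}

The arguments in this subsection are variants of standard ones; compare \cite{DK,ETV}. Let $B_\ell(x)=\{y\in\La;\ \|y-x\|\le\ell\}$, let $\sigma_\ell(x)=\sigma(H_{B_\ell(x)})$, and set
\[
\Gamma_\ell(x;z)=2d\eps\sum_{u\in\La,\ \|u-x\|=\ell}|G_{B_\ell(x)}(x,u;z)| .
\]
Then $\E\,\Gamma_\ell(x;z)^s\le C\ell^d\e^{-sm_*\ell}$. Every pointwise solution of $H_\La\psi=\lambda\psi$ with $\lambda\notin\sigma_\ell(x)$ satisfies
\begin{equation}\label{poisson}
|\psi(x)|\le\Gamma_\ell(x;\lambda)\max_{B_{\ell+1}(x)}|\psi| .
\end{equation}
Put $b=sm_*/7$. We call $x$ \emph{$\ell$-good} if $\Gamma_\ell(x;E)\le\e^{-b\ell}$ for all $E\in\Sigma$ with $\dist(E,\sigma_\ell(x))\ge\e^{-b\ell}$. This depends only on the potential in $B_\ell(x)$.

\begin{lemma}\label{good}
For large $\ell$, a site fails to be $\ell$-good with probability at most $\e^{-b\ell}$.
\end{lemma}

\begin{proof}
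If the condition fails at $E$, the resolvent identity gives $\Gamma_\ell(x;E')\ge\frac12\e^{-b\ell}$ for $|E'-E|\le\e^{-4b\ell}$. The integral of $\Gamma_\ell^s$ over $\Sigma+[-1,1]$ is then at least $\e^{-5b\ell}$. Its expectation is at most $C\ell^d\e^{-7b\ell}$.
\end{proof}

\begin{lemma}\label{two}
Let $0<m<m_*$. There are $c\in(0,m)$ and $C$ such that the following holds for $x,y\in\La$ and $r=\|x-y\|$, except on an event of probability $C\e^{-cr}$. If $H_\La\psi=\lambda\psi$ pointwise, $\lambda\in\Sigma$, and $|\psi|\le1$ on $B_{2r}(x)$, then
\[
|\psi(x)|\ge\e^{-cr}\quad\Longrightarrow\quad|\psi(y)|\le\e^{-mr}.
\]
\end{lemma}

\begin{proof}
We may assume that $r$ is large. Choose $\eta>0$ with $m<(1-\eta)m_*$, and put $\ell=\lfloor\eta r\rfloor$, $\ell'=r-\ell-1$, $w=\e^{-b\ell}$. Take $c<b\eta$. If $x$ is $\ell$-good and $|\psi(x)|\ge\e^{-cr}$, then \eqref{poisson} gives $|\lambda-E|\le w$ for some $E\in\sigma_\ell(x)$.

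Condition on the potential in $B_\ell(x)$, which is disjoint from $B_{\ell'}(y)$, and fix $E\in\sigma_\ell(x)$. By Wegner's estimate, $\dist(E,\sigma_{\ell'}(y))>3w$ except with probability $Cr^dw^\alpha$. In that case $\Gamma_{\ell'}(y;z)^s$ is subharmonic for $|z-E|<3w$. Its maximum over $|z-E|\le w$ is then at most four times its mean over $|z-E|\le2w$. By Markov's inequality, this maximum exceeds $\e^{-smr}$ with probability at most $Cr^d\e^{smr-sm_*\ell'}$. Sum over $E$, apply \eqref{poisson} at $y$, and decrease $c$.
\end{proof}

\begin{lemma}\label{simple}
Almost surely $H_\La$ has simple pure point spectrum.
\end{lemma}

\begin{proof}
For a box use Lemma~\ref{gap}. On $\Z^d$, Lemma~\ref{two} and the Borel--Cantelli lemma show that every polynomially bounded solution with $\lambda\in\Sigma$ decays exponentially. By Schnol's theorem the spectrum is pure point. As in \cite{KM}, a multiple eigenvalue would give two eigenvalues of $H_{B_\ell(0)}$ within $\e^{-\sqrt\ell}$ for all large $\ell$. This has probability zero by Lemma~\ref{gap}.
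\end{proof}

\subsection{Narrow and wide eigenfunctions}

We now show that the eigenfunctions which are not confined to a very small box all live on one small set of sites. A \emph{$v$-cell} is a nonempty intersection $Q$ of $\La$ with a cube having $v$ sites on each side. We write $Q^+=\{y\in\La;\ \dist(y,Q)\le v\}$.

\begin{lemma}\label{structure}
Let $v$ be large, let $\ell=\lceil\log^2v\rceil$, and let $Q$ be a $v$-cell. With probability at least $1-\e^{-cv}$ there is a set $Z\subset Q^+$, with $|Z|\le C_dv\ell^{2d}$, which has the following property. For every eigenfunction $\psi$ of $H_\La$ with $\max_Q|\psi|\ge v^{-2}$ there is $S_\psi\subset Q^+$ such that
\[
\|\psi\one_{\La\setminus S_\psi}\|\le v^{-3},\quad\text{and either}\quad\diam S_\psi\le2\ell\quad\text{or}\quad S_\psi=Z .
\]
\end{lemma}

If such a $Z$ exists we call $Q$ \emph{regular}. We call $\psi$ \emph{narrow} in the first case and \emph{wide} otherwise.

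\begin{proof}
By Lemma~\ref{two}, outside an event of probability $C\e^{-cv}$ all the eigenfunctions in question have norm at most $\e^{-cv}$ outside $Q^+$.

Put $w=\e^{-b\ell/4}$. An \emph{obstruction} is either a site of $Q^+$ which is not $\ell$-good, or a pair $x,y\in Q^+$ with $\|x-y\|>2\ell$ and $\dist(\sigma_\ell(x),\sigma_\ell(y))\le w$. By Lemma~\ref{good} and Wegner's estimate, the expected number of obstructions is less than $1/\e$. Obstructions at mutual distances greater than $2\ell$ are independent, so $v$ such obstructions occur with probability at most $\e^{-v}$.

Exclude this event. Let $Z_0$ be the $2\ell$-neighborhood in $Q^+$ of a maximal family of such obstructions. Then $|Z_0|\le2v(4\ell+1)^d$, and $Q^+\setminus Z_0$ contains no obstruction. In particular the sets
\[
X(E,\eta)=\{x\in Q^+\setminus Z_0;\ \dist(E,\sigma_\ell(x))\le\eta\}
\]
have diameter at most $2\ell$ for $\eta\le w/2$. Let $Z_1$ be the $(2\ell+2)$-neighborhood of $Z_0$ in $Q^+$.

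Let $\psi$ be as in the statement, with eigenvalue $\lambda$, and let $X=X(\lambda,w/4)$. By \eqref{poisson}, $|\psi|\le w^4$ on $Q^+\setminus(Z_0\cup X)$. So $\psi$ has norm at most $w^3$ outside $Z_0\cup X$. If $\|\psi\one_{Z_0}\|\le w$ we take $S_\psi=X$. If $X\subset Z_1$ we can take $S_\psi=Z$ for any $Z\supset Z_1$.

In the remaining case $\dist(X,Z_0)\ge3$. The functions $(H_\La-\lambda)(\psi\one_{Z_0})$ and $(H_\La-\lambda)(\psi\one_X)$ then have disjoint supports, and so
\[
\|(H_\La-\lambda)(\psi\one_{Z_0})\|\le Cw^3\le Cw^2\|\psi\one_{Z_0}\| .
\]
Hence the measure $J\mapsto\operatorname{tr}\,\one_{Z_0}\one_J(H_\La)$ gives mass at least $\frac12$ to $[\lambda-\frac w8,\lambda+\frac w8]$. Its total mass is $|Z_0|$. Therefore there are at most $2|Z_0|$ energies $E_j$ such that each of these $\lambda$ is within $w/4$ of some $E_j$, and then $X\subset X(E_j,w/2)$. We take $Z=Z_1\cup\bigcup_jX(E_j,w/2)$.
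\end{proof}

\section{Construction of the labeling}\label{seclabel}

By Lemma~\ref{simple} the eigenfunctions $\psi$ of $H_\La$ form an orthonormal basis. A \emph{fractional labeling} is a function $\chi(x,\psi)\ge0$ which vanishes when $\psi(x)=0$, and whose row sums $\sum_\psi\chi(x,\psi)$ and column sums $\sum_x\chi(x,\psi)$ all equal one. The basic example is $P(x,\psi)=\psi(x)^2$. A fractional labeling with values in $\{0,1\}$ defines a labeled eigensystem.

A \emph{flow} is an antisymmetric function $F$ on pairs of neighbors. Its divergence at $x$ is $\sum_{y\sim x}F(x,y)$. All choices within finite configurations below are made by fixed measurable, translation invariant rules.

\subsection{Removing the small entries}

\begin{proposition}\label{frac}
There is a fractional labeling $\pi$, covariant if $\La=\Z^d$, and a constant $c_1>0$, such that
\begin{gather}
\sum_\psi\min\{\pi(x,\psi),\pi(y,\psi)\}\ge c_1\quad\text{for all }x\sim y,\label{cap}\\
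\E\sum_{\psi;\ |\psi(x)|\le1/r}\pi(x,\psi)\le C\e^{-cf(r)}\quad\text{for all }x\in\La,\ r\ge2 .\label{pitail}
\end{gather}
\end{proposition}

\begin{proof}
For $x\sim y$ we have $\eps=|\langle\delta_x,H_\La\delta_y\rangle|\le C\sum_\psi|\psi(x)\psi(y)|$. The Cauchy--Schwarz inequality gives a nonrandom $c_0>0$ with
\begin{equation}\label{cap0}
\sum_\psi\min\{P(x,\psi),P(y,\psi)\}\ge c_0 .
\end{equation}

We say that the entry $(x,\psi)$ has level $k$ if $2^{-k-1}<P(x,\psi)\le2^{-k}$. Let $k_0$ be a large constant. For each $k\ge k_0$ put $v_k=\lfloor f(2^{k/2})\rfloor$, and partition $\La$ into $v_k$-cells by a uniformly shifted grid. We fix the shifts for now. Let $P'$ be obtained from $P$ by deleting, for all $k\ge k_0$, the entries of level $k$ whose site lies in a regular $v_k$-cell.

Consider one regular cell $Q$ of level $k$. Write $t=2^{-k}$, $v=v_k$ and $z=C_dv\ell^{2d}$. Since $\ell\le k^2$, the definition of $f$ gives
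\begin{equation}\label{budget}
t/2\ge v^{-4}\quad\text{and}\quad tz^{1+\frac1d}\le Ck^{-3}.
\end{equation}
So Lemma~\ref{structure} applies to each $\psi$ that loses an entry in $Q$, and all its entries of level $k$ lie in $S_\psi$. At most $2|S|$ eigenfunctions can have half of their mass in a set $S$. Hence there are at most $2z$ wide eigenfunctions, and at most $C\ell^d$ narrow ones whose $S_\psi$ meets a given set $B_{2\ell}(x)$.

It follows that $Q$ removes mass at most $Ctz$ from each row and each column. At each level, a row is affected by one cell and a column by at most $3^d$ cells. The total mass deleted from any row or column is therefore at most $C/k_0$. In particular \eqref{cap0} holds for $P'$ with $c_0/2$ in place of $c_0$.

We first repair the columns. Let $\delta_Q(x,\psi)$ be the entries deleted by $Q$, and let $\delta_Q(\psi)=\sum_x\delta_Q(x,\psi)$. Let $q_Q(\cdot,\psi)$ be the restriction of $P'(\cdot,\psi)$ to $S_\psi$, normalized to have sum one; then $q_Q\le2P'$. The matrix
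\[
P''(x,\psi)=P'(x,\psi)+\sum_Q\delta_Q(\psi)q_Q(x,\psi)
\]
has column sums one, and $P'\le P''\le(1+C/k_0)P'$. Its row sums are $1+\sum_Qg_Q(x)$, where
\[
g_Q=\sum_\psi g_{Q,\psi},\qquad g_{Q,\psi}(x)=\delta_Q(\psi)q_Q(x,\psi)-\delta_Q(x,\psi).
\]
Each $g_{Q,\psi}$ is supported in $S_\psi$ and has sum zero.

We claim that $g_Q$ is the divergence of a flow $F_Q$ in $Q^+$ with $|F_Q|\le Ck^{-3}$. For narrow $\psi$ we have $\|g_{Q,\psi}\|_1\le Ct\ell^d$, and we transport this mass inside the smallest rectangle containing $S_\psi$. Each edge is used by at most $C\ell^d$ narrow eigenfunctions. Together they contribute at most $Ct\ell^{2d}\le Ctz$.

Let $g$ be the sum of $g_{Q,\psi}$ over the wide $\psi$. It is supported in $Z$ and has sum zero. Also $|g|\le Ctz$, because $\sum_\psi q_Q(x,\psi)\le2$. The rectangle $Q^+$ has comparable sides, so its isoperimetric inequality gives, for $A\subset Q^+$,
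\[
\Big|\sum_{x\in A}g(x)\Big|\le Ctz\min\{z,|A|,|Q^+\setminus A|\}\le Ctz^{1+\frac1d}|\partial A| .
\]
Here $\partial A$ is the set of edges from $A$ to $Q^+\setminus A$. The claim follows from the max-flow min-cut theorem and \eqref{budget}.

The flow $F=\sum_QF_Q$ satisfies $|F|\le C/k_0$. For $x\sim y$ let $p_{xy}(\psi)$ be the probability vector proportional to $\min\{P'(x,\psi),P'(y,\psi)\}$, so that $p_{xy}(\psi)\le2P'(x,\psi)/c_0$. Set
\[
\pi_0(x,\psi)=P''(x,\psi)-\sum_{y\sim x}F(x,y)p_{xy}(\psi).
\]
The row sums are now one, and the column sums are unchanged by antisymmetry. For large $k_0$ we have $\frac12P'\le\pi_0\le2P'$. Thus $\pi_0$ is a fractional labeling satisfying \eqref{cap} with $c_1=c_0/4$.

Let $\pi$ be the average of $\pi_0$ over the shifts. It is covariant, and it satisfies \eqref{cap} by concavity. An entry of level $k\ge k_0$ survives only if its cell is not regular. By Lemma~\ref{structure}, the entries of level $k$ in row $x$ have expected $\pi$-mass at most $2\e^{-cv_k}$. Summing over $k$ gives \eqref{pitail}.
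\end{proof}

Let $x_\psi$ be the lexicographically first site at which $|\psi|$ is maximal. For a small $c_2>0$ define the cost
\[
W(x,\psi)=\exp\big(c_2f(\max\{2,|\psi(x)|^{-1}\})\big)+\|x-x_\psi\|^{4d}.
\]
If $\|x-x_\psi\|\ge r$, then either $|\psi(x)|<\e^{-cr}$, or the exceptional event of Lemma~\ref{two} occurs for $x$ and $y=x_\psi$. Together with \eqref{pitail} this gives
\begin{equation}\label{cost}
\E\sum_\psi W(x,\psi)\pi(x,\psi)\le C\quad\text{for all }x\in\La .
\end{equation}

\subsection{Covariant rounding}

Let $\La=\Z^d$. For a covariant function $\chi$ put
\[
\|\chi\|=\E\sum_\psi W(0,\psi)|\chi(0,\psi)| .
\]
For a covariant set $A$ of pairs $(x,\psi)$ we write $\|\chi\|_A=\|\chi\one_A\|$. Let $\mathcal K$ be the set of covariant fractional labelings with $\|\chi\|<\infty$. It contains $\pi$.

\begin{proposition}\label{round}
Some element of $\mathcal K$ takes only the values $0$ and $1$.
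\end{proposition}

The use of extreme points, and of many overlapping cycles with suitable signs, is taken from \cite{BKS}. Our graph is not locally finite and we must control the cost, so we give a full proof.

We use two standard facts. Since $\mu$ has no atoms, translations act freely. So for each $n$, every covariant subset of $\Z^d$ has a covariant maximal $n$-separated subset \cite{KST}. Also, mass transport along $P$ shows that the points $x_\psi$, counted with multiplicity, have density one.

\begin{proof}
\emph{Step 1: extreme points.}
Let $\mathcal K_0$ consist of the covariant $\chi\ge0$, vanishing when $\psi(x)=0$, whose row and column sums are at most one. It is a convex, weak$^*$ compact, metrizable subset of $L^\infty$ of the $\sigma$-finite space of pairs $(\omega,\psi)$. By Choquet's theorem, each $\chi\in\mathcal K$ is the barycenter of a probability measure on the extreme points of $\mathcal K_0$. By monotone convergence, the expected row sum, the expected column sum and the cost commute with barycenters. So almost all of these extreme points lie in $\mathcal K$.

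Let $\chi\in\mathcal K$ be extreme, and consider the bipartite graph formed by the pairs with $0<\chi<1$. Every vertex of this graph has degree at least two. The graph has no cycles. Otherwise we could select a covariant family of edge-disjoint cycles of positive density, and perturb $\chi$ along them alternately, in either direction.

Place each $\psi$ at $x_\psi$. The part of the graph inside a box is a forest, so it has no more edges than vertices. Letting the box grow shows that the mean degree is at most two. Thus every component is a doubly infinite path, along which $\chi$ alternates between two values $a$ and $1-a$. Since $\chi\pm\min\{\chi,1-\chi\}\operatorname{sgn}(\chi-\frac12)$ both lie in $\mathcal K_0$, extremality forces $a=\frac12$.

So every element of $\mathcal K$ is a barycenter of elements of
\[
\mathcal H=\big\{\chi\in\mathcal K;\ \chi\text{ takes values in }\{0,\tfrac12,1\}\big\}.
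\]

\emph{Step 2: a variational inequality.}
The set $\mathcal H$ is nonempty and complete for $\|\cdot\|$, and $D(\chi)=\|\min\{\chi,1-\chi\}\|$ is continuous and nonnegative. Ekeland's variational principle gives $\chi\in\mathcal H$ with
\[
D(\chi')\ge D(\chi)-\tfrac13\|\chi'-\chi\|\quad\text{for all }\chi'\in\mathcal H .
\]
Let $A=\{\chi=\frac12\}$. Since $D(\chi')\le D(\chi)-\|\chi'-\chi\|_A+\|\chi'-\chi\|_{A^c}$, we get
\begin{equation}\label{var}
\|\chi'-\chi\|_A\le2\|\chi'-\chi\|_{A^c}.
\end{equation}
The left side is a supremum of weak$^*$ continuous affine functions of $\chi'$. The right side commutes with barycenters, because $\chi\in\{0,1\}$ off $A$. By Step 1, \eqref{var} therefore holds for all $\chi'\in\mathcal K$.

We show that $A$ is almost surely empty. Let $\mathcal G$ be the multigraph on $\Z^d$ with one edge $\{x,x'\}$ for each $\psi$ such that $\chi(x,\psi)=\chi(x',\psi)=\frac12$. All its degrees are $0$ or $2$. Since $\|\chi\|<\infty$, the density of its edges of length greater than $T$ is $O(T^{-4d})$.

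\emph{Step 3: $d=1$.}
Only finitely many edges of $\mathcal G$ pass over a given point. So each end of an infinite component tends to $+\infty$ or to $-\infty$. The two ends go to opposite sides, since by mass transport an infinite component cannot have a leftmost or rightmost site.

Orient the infinite components from left to right, and the finite ones by a fixed rule. Assign each $\psi$ to the head of its edge. This gives a $\{0,1\}$-valued $\chi'\in\mathcal K$ which agrees with $\chi$ off $A$. By \eqref{var}, $A$ is empty.

\emph{Step 4: $d\ge2$.}
Suppose the sites of degree two have density $\rho>0$. Let $N$ be large, $T=\lfloor\sqrt N\rfloor$ and $n=\lfloor N/(12T)\rfloor$. Take the disjoint cubes $B_N(a)$, with $a$ in a covariant maximal $(2N+1)$-separated set. By averaging, after a suitable nonrandom translation of this set the sites of degree two in $\bigcup_aB_{N/2}(a)$ have density at least $c_d\rho$. Discard the cubes which meet an edge of $\mathcal G$ longer than $T$. They cover a set of density $O(N^{-d})$.

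Fix a remaining cube. For $1\le j\le n$ put $r_j=N-3jT$, and let $\mathcal G_j$ consist of the edges of $\mathcal G$ with both ends in $B_{r_j}(a)$. The vertices of odd degree in $\mathcal G_j$ are even in number and lie in the shell $B_{r_j}(a)\setminus B_{r_j-T}(a)$. This shell is connected, as $d\ge2$. So it contains a set of lattice edges with exactly the same odd vertices.

Adding these edges to $\mathcal G_j$ makes all degrees even. An Eulerian orientation then gives a divergence-free flow $F_j$ of modulus one on all these edges. By Khintchine's inequality there are signs such that $F=\sum_j\pm F_j$ has mean modulus at least $\sqrt{n/2}$ over the edges of $\mathcal G_n$. The shells are disjoint, so $|F|\le1$ on lattice edges.

Do this in every remaining cube. For $(x,\psi)\in A$ let $u(x,\psi)$ be the flow leaving $x$ along the edge $\psi$ of $\mathcal G$, and let $u=0$ off $A$. Then $|u|\le n$ and $\|u\|_A\ge c\rho\sqrt n$. Let $p_{xy}$ now be the probability vector proportional to $\min\{\pi(x,\cdot),\pi(y,\cdot)\}$, and put
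\[
u'(x,\psi)=\sum_{y\sim x}F(x,y)p_{xy}(\psi),
\]
using the flow on lattice edges. All row and column sums of $u+u'$ vanish. By \eqref{cap}, $\frac{c_1}{2d}|u'|\le\pi$. Hence for small $\eta>0$
\[
\chi'=(1-\eta)\chi+\eta\big(\pi+\tfrac{c_1}{2d}(u+u')\big)\in\mathcal K .
\]
Inserting $\chi'$ in \eqref{var} and dividing by $\eta$ gives $\|u\|_A\le C(\|\pi\|+\|\chi\|)$, with $C$ independent of $N$. This is false for large $N$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{cor}]
On $\Z^d$, Proposition~\ref{round} gives a covariant labeled eigensystem with $\E\,W(x,\vphi_x)<\infty$. In a box, choose the labeling which minimizes $\sum_xW(x,\vphi_x)$. By Birkhoff's theorem $\pi$ is an average of bijections, so \eqref{cost} gives $\E\sum_xW(x,\vphi_x)\le C|\La|$.

In both cases \eqref{overlap} follows from Markov's inequality. If $R_x(m)\ge r$, then either $|\vphi_x(x)|<\e^{-cr}$, or the exceptional event of Lemma~\ref{two} occurs for some $y$ with $\|y-x\|\ge r$. This proves \eqref{radius}. The corollary follows by summing \eqref{radius} over $x$ and using Lemma~\ref{gap}.
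\end{proof}

\section{Optimality}\label{secopt}

In this section we prove Theorem~\ref{opt}. ``With high probability'' means with probability tending to one as $L\to\infty$. The upper bound in \eqref{optR} and the lower bound in \eqref{optO} follow by summing \eqref{radius} and \eqref{overlap} over $x$. In part (ii) we denote by $I$ the interval on which $\mu$ dominates a multiple of Lebesgue measure.

\subsection{The probability}

Let $\delta=\e^{-L^\beta}$. Take two disjoint translates in $\La_L$ of a cube with $\lfloor L/3\rfloor$ sites on each side. In each, choose the eigenfunction which is largest at a fixed central site. The two eigenvalues are independent and identically distributed in $\Sigma$. So they are within $\delta/2$ of each other with probability at least $c\delta$.

By Lemma~\ref{two}, except with probability $C\e^{-cL}$, both functions are approximate eigenfunctions of $H_{\La_L}$ with error $\e^{-cL}$. They are orthogonal, so $H_{\La_L}$ then has two eigenvalues at distance less than $\delta$. This proves (i).

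\subsection{The radius}

Let $B=B_{\lceil\log^2L\rceil}(x)$ be a full cube in $\La_L$, and let $y=x+re_1$ with $2\le r\le\log L$. Fix the potential off $\{x,y\}$. Let $T(E)$, $k_x$, $k_y$ be given by \eqref{schur} for $\Th=B$ and $S=\{x,y\}$. We claim that the middle third of $I$ contains a set of energies of measure at least $|I|/12$ on which
\begin{equation}\label{energies}
|T_{xx}-E|,\,|T_{yy}-E|,\,|T_{xy}|\le\tfrac{|I|}9,\qquad\|k_x\|,\|k_y\|\le C|B|,\qquad|T_{xy}|\ge\e^{-Cr}.
\end{equation}

It suffices that each of the three conditions fails on a set of measure at most $|I|/12$. For the first this follows from \eqref{weak}, as $\eps$ is small. The second holds at distance $c/|B|$ from $\sigma(H_{B\setminus S})$. For the third, note that $T_{xy}$ is rational with poles in $\Sigma$, and $|T_{xy}(z)|\sim\eps^r|z|^{1-r}$ at infinity. Let $\nu$ be the equilibrium measure of $\Sigma$. Factoring $T_{xy}$ gives
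\[
\int\log|T_{xy}|\,d\nu\ge r\log\eps-(r-1)\log\tfrac{|\Sigma|}4 ,
\]
while $\int\log_+|T_{xy}|\,d\nu\le C$ by \eqref{weak}. Markov's inequality proves the claim.

For such $E$ and $\vartheta\in[1,2]$, the values
\[
(\omega_x,\omega_y)=(T_{xx}+\vartheta T_{xy},\ T_{yy}+\vartheta^{-1}T_{xy})\in I^2
\]
make $k_x+\vartheta k_y$ an eigenvector of $H_B$ with eigenvalue $E$. By \eqref{schur2}, the Jacobian of $(E,\vartheta)\mapsto(\omega_x,\omega_y)$ has modulus $|T_{xy}|\vartheta^{-2}\|k_x+\vartheta k_y\|^2\ge|T_{xy}|$. The map is at most $|B|$-to-one. So with probability at least $c\e^{-Cr}/|B|$, some eigenfunction of $H_B$ has modulus at least $c/|B|$ at both $x$ and $y$.

Take $r=\lfloor c'\log L\rfloor$, with $c'$ so small that this probability exceeds $L^{-1/2}$. There are at least $L/\log^3L$ disjoint cubes $B$ in $\La_L$. With high probability one of them carries such an eigenfunction.

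With high probability, moreover, this eigenfunction is at most $\e^{-m\log^2L}$ on the boundary of $B$ (Lemma~\ref{two}), and all gaps of $H_{\La_L}$ exceed $L^{-C}$ (Lemma~\ref{gap}). Then some eigenfunction of $H_{\La_L}$ has modulus at least $(\log L)^{-C}$ at both $x$ and $y$. Its label is at distance at least $r/2$ from one of these sites, so its radius is at least $r/2$. This proves \eqref{optR}.

\subsection{The value at the label}

We construct a potential on $O(N^d)$ sites which forces $\vphi_x(x)^2\le N^{-d-1}(\log N)^C$ for some $x$, in every labeling. It attaches a cube of constant potential to a reservoir with a very narrow band. The states of the cube in that band are diluted in the reservoir, and too few remain to label the cube.

Subtract the midpoint of $I$ from $H$ and divide by $\eps$, so that the hopping is one. Let $U=4d+4$. For small $\eps$, the rescaled distribution dominates a multiple of Lebesgue measure on $[-1,(d+1)U]$. Let $N$ be large and $\ell=\lceil\log^2N\rceil$.

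We use one-dimensional operators whose potential is $0$ at some sites, called wells, and $U$ elsewhere. Such an operator has one \emph{low} eigenvalue, in $[-2,2]$, for each well. Its other eigenvalues are at least $U-2$. We also use the following consequence of the Chebyshev identity:
\begin{equation}\label{cheb}
a_{j+1}+a_{j-1}=Da_j\ \text{ with }|D|\le2\quad\Longrightarrow\quad|a_i|\le2|a_{i+j}|+|a_{i+2j}| .
\end{equation}
Averaging over $j$ shows that each term of such a sequence of length $n\ge10$ satisfies $a_i^2\le\frac Cn\sum_{j\ne i}a_j^2$.

\smallskip
\emph{The first direction.}
For $|E|\le2$ define $\gamma>0$ by $2\cosh\gamma=U-E$. At $E_*=U-\sqrt{U^2+4}\in(-1,0)$ we have $2\sinh\gamma_*=U$. Choose an even $p$ with $w:=\e^{-\gamma_*p}\asymp N^{-1}\log^3N$, and let $n=\lfloor N/p\rfloor$. Let $h_1$ act on $[-\frac p2-N+1-\ell,\,np+\ell]$. Its wells are the sites of $F=[-\frac p2-N+1,-\frac p2]$ and the sites $0,p,\dots,(n-1)p$.

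A solution of $h_1\psi=E\psi$ has the form
\begin{equation}\label{cell}
\psi(jp+i)=\frac{a_j\sinh\gamma(p-i)+a_{j+1}\sinh\gamma i}{\sinh\gamma p},\qquad0\le i\le p,
\end{equation}
on $[-\frac p2,np]$, for some $a_{-1},\dots,a_n$. The equations at the wells read
\[
a_{j+1}+a_{j-1}=D(E)a_j,\qquad D(E)=2\cosh\gamma p-U\frac{\sinh\gamma p}{\sinh\gamma}.
\]
We have $D(E_*)=2w$, and $|D'|\asymp1/w$ for $|E-E_*|\le Cw$. So $D$ maps an interval $J\ni E_*$ with $|J|\asymp w$ onto $[-2,2]$.

For an eigenfunction with eigenvalue in $J$, \eqref{cheb} gives $a_{-1}^2+a_0^2\le C/n$. By \eqref{cell}, $\psi^2\le Cw/n$ at $-\frac p2$ and $-\frac p2+1$. The free transfer matrices are bounded near $E_*$, and hence
\begin{equation}\label{dilute}
\max_F\psi^2\le Cw/n\quad\text{if the eigenvalue of $\psi$ lies in }J .
\end{equation}

Cutting five bonds isolates $F$, $\{0\}$ and $[1,np-1]$. The piece $F$ has at least $cwN$ eigenvalues in $J$, and its gaps are at least $cN^{-2}$. The low eigenvalues of $[1,np-1]$ are the $n-1$ solutions in $J$ of $D(E)=2\cos(\pi i/n)$, and their gaps are at least $cw/n^2\ge N^{-3}$.

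Let $J^\circ$ be $J$ shortened by $N^{-4}$ at both ends. The cutting has bounded rank, and $h_1$ has $N+n$ low eigenvalues. Therefore:
\begin{enumerate}[(a)]
\item an interval of length $N^{-4}$ contains at most $C$ low eigenvalues of $h_1$;
\item at most $N-c\log^3N$ low eigenvalues of $h_1$ lie outside $J^\circ$.
\end{enumerate}

\smallskip
\emph{The other directions.}
For $2\le i\le d$ let $h_i$ act on $[1-\ell,N+\ell]$ with wells $[1,N]$. To remove degeneracies we add $s_0,s_1\in[0,N^{-q}]$ to its potential at $0$ and $1$, where $q$ is large. The low eigenvalues stay in $[-2,2]$, by comparison with the restriction to $[1,N]$. By \eqref{cheb} the low eigenfunctions satisfy
\begin{equation}\label{flat}
\max_{[1,N]}\phi^2\le C/N .
\end{equation}

For $|\lambda|\le2$ we build a vector as follows. We set its value at $1$ equal to one, extend it into the left barrier by the resolvent of that barrier, across the wells by the eigenvalue equation, and into the right barrier by its resolvent. This vector and its $\lambda$-derivative have norm at most $N^C$. At a low eigenvalue it is a multiple of the eigenfunction. Hence $|\phi(1)|\ge N^{-C}$, and by orthogonality the low eigenvalues are $N^{-C}$-separated.

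Moreover $\phi(0)=g(\lambda)\phi(1)$, where $g$ is a diagonal Green's function of the left barrier, so $g,g'\ge c$. The gradient of a low eigenvalue in $(s_0,s_1)$ is $\phi(1)^2(g(\lambda)^2,1)$. Thus the difference of two low eigenvalues has gradient of norm at least $N^{-C}$, and second derivatives at most $N^C$. These constants do not depend on $q$. For large $q$, one partial derivative of the difference therefore has modulus at least $N^{-C}$ on the whole square.

So we can choose $(s_0,s_1)$ such that all these differences stay $N^{-C_1}$ away from any prescribed set of $CN^{2d}$ numbers, for some $C_1\ge4$. We do this for $i=2,\dots,d$ in turn, avoiding the differences of sums of low eigenvalues of $h_1,\dots,h_{i-1}$.

Let $H^0=-\Delta+V^0$ be the Kronecker sum of $h_1,\dots,h_d$. It acts on a rectangle $\Phi$ with $|\Phi|\le CN^d$. Its \emph{low} eigenvalues, the sums of low eigenvalues of the $h_i$, lie in $[-2d,2d]$. Its other eigenvalues are at least $2d+4$. By construction,
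\begin{enumerate}[(c)]
\item two low eigenvalues of $H^0$ which differ in a factor with $i\ge2$ are at distance at least $N^{-C_1}$.
\end{enumerate}

\smallskip
\emph{Finding the potential in the box.}
Let $\delta=N^{-q'}$ with $q'$ large. The event that $|V-V^0|\le\delta$ on $\Phi$ has probability at least $\exp(-CN^d\log N)$. Let $N$ be maximal such that this bound is at least $L^{-1/2}$. Then $N^d\asymp\log L/\log\log L$.

Place at least $L/\log^3L$ translates of $\Phi$ in $\La_L$, with disjoint $\log^2L$-neighborhoods. With high probability the event occurs in one of them. Condition on the potential in all the translates. Let $\Phi$ be the first successful one, and let $B$ be its neighborhood.

Let $\mathcal U$ be the $2\delta$-neighborhood of the low eigenvalues of $H^0$. The potential in $B\setminus\Phi$ has not been conditioned, and $|B|\le N^C$. By \eqref{SA}, for large $q'$ we have with high probability
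\begin{equation}\label{noleak}
\sum_{x\in B\setminus\Phi}\langle\delta_x,\one_{\mathcal U}(H_{\La_L})\delta_x\rangle\le\delta^{\alpha/2}.
\end{equation}
With high probability, the conclusion of Lemma~\ref{two} also holds for all pairs in $\La_L$ at distance at least $\log^2L$.

\smallskip
\emph{Counting.}
Let $\Th$ consist of the sites of the cube $F\times[1,N]^{d-1}$ at distance greater than $\ell$ from its complement. Put $t=C_2(w/n)N^{1-d}$ with $C_2$ large. Let $\Psi$ be an eigenfunction of $H_{\La_L}$, with eigenvalue $\lambda$, such that $\max_\Th\Psi^2\ge t$.

Wherever $|V(x)-\lambda|\ge2d+\frac12$, the eigenvalue equation gives $|\Psi(x)|\le\frac{4d}{4d+1}\max_{y\sim x}|\Psi(y)|$. If $|\lambda|>2d+1$, iterating this in the cube would give $|\Psi|\le\e^{-c\ell}$ on $\Th$. Hence $|\lambda|\le2d+1$.

The same iteration now gives $|\Psi|\le\e^{-c\ell}$ in the middle third of the outer layer of $\Phi$ of thickness $\ell$. Cutting $\Psi$ off there produces an approximate eigenfunction of $H_\Phi$ with error $N^C\e^{-c\ell}<\delta$. So $\lambda\in\mathcal U$. By \eqref{noleak} and Lemma~\ref{two},
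\[
\|\Psi\one_{\La_L\setminus\Phi}\|\le2\delta^{\alpha/4},\quad\text{and thus}\quad\|(H^0-\lambda)(\Psi\one_\Phi)\|\le C\delta^{\alpha/4}.
\]

For large $q'$, property (c) shows that $\Psi$ is within $N^{-d-1}$ of a vector $\psi\otimes\phi_2\otimes\dots\otimes\phi_d$ of norm at most one. Here the $\phi_i$ are low eigenfunctions, and $\psi$ lies in the low spectral subspace of $h_1$ for an interval $J'$ of length less than $N^{-4}$. If $J'\subset J$, then (a), \eqref{dilute} and \eqref{flat} give $\Psi^2<t$ on $\Th$, provided $C_2$ is large. So $J'\not\subset J$, and $J'$ does not meet $J^\circ$.

By (b), all these $\Psi$ are within $N^{-d-1}$ of one subspace of dimension at most $(N-c\log^3N)N^{d-1}$. They are orthonormal, so their number is at most
\[
(N-c\log^3N)N^{d-1}+1<(N-2\ell)^d=|\Th| .
\]
In every labeling, therefore, some $x\in\Th$ has $\vphi_x(x)^2<t\le CN^{-d-1}\log^4N$. This proves \eqref{optO}.\qed

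\section{An explicit range of disorder}\label{secexp}

We prove Theorem~\ref{explicit}. As in \cite{S} we expand along self-avoiding walks. We use a weighted first moment in place of a fractional one, and we discard the terms which cannot account for the size of the sum.

Let $\ell=\log\frac1\eps$ and $B=4\ell+\frac34$. Set $w(a)=1$ for $|a|\le1$, and
\[
w(a)=\min\Big\{1,\frac1B\log\frac{|a|+1}{|a|-1}\Big\}\quad\text{for }|a|>1 .
\]
Let $\Upsilon(p)=\min\{p,1\}$ for $0<p\le\eps^{-2}$, and $\Upsilon(p)=0$ otherwise.

\begin{lemma}\label{onestep}
Let $\eps\le\frac1{16}$. For all real $a,a_0,\zeta,\xi$,
\[
\mathcal I:=\int_{|a+r|\le1}\Upsilon(\zeta+\xi r)\,w\Big(a_0+\frac{\eps^2\zeta^2}r\Big)\frac{dr}{|r|}\le Bw(a).
\]
\end{lemma}

\begin{proof}
For $|a|>1$ we clearly have $\mathcal I\le\log\frac{|a|+1}{|a|-1}$. So it suffices to prove $\mathcal I\le B$. If $\zeta\le0$, then $\mathcal I\le\int_0^\infty\Upsilon(p)\frac{dp}{p}=1+2\ell$. We may thus assume $\zeta>0$. Put $\sigma=\min\{\zeta,1\}$, $u=1-\sigma$ and $t=\eps\zeta$.

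Write $w=\int\one_{[-p,p]}\,\nu(dp)$, with $\nu$ a probability measure on $[1,\infty)$. Then
\[
\int\log p\,\nu(dp)=\int_1^\infty w(p)\frac{dp}p\le\frac{\pi^2}{4B}.
\]
For $p\ge1$ let $S=\{r\neq0;\ |a+r|\le1,\ |a_0+t^2/r|\le p\}$. We claim that
\begin{equation}\label{loglength}
\int_S\frac{dr}{|r|}\le2\log\frac p{\eps^2\sigma^2}.
\end{equation}
If $S$ meets both half-lines, then $|a|<1$, $|a_0|<p$, and the integral equals $\log\big((1-a^2)(p^2-a_0^2)t^{-4}\big)$. Otherwise any two moduli $r_1\le r_2$ of points of $S$ satisfy $r_2-r_1\le2$ and $r_1^{-1}-r_2^{-1}\le2p/t^2$. Multiplying these gives $r_2/r_1\le2+4p/t^2$. In both cases \eqref{loglength} follows.

Now $\Upsilon(\zeta+\xi r)\le\sigma+\min\{u,\xi r\}\one_{\{0<\xi r\le\eps^{-2}\}}$. Using \eqref{loglength} and $\sigma\log\frac1\sigma\le u$, we obtain
\begin{align*}
\mathcal I&\le\sigma\big(4\ell+4\log\tfrac1\sigma\big)+\tfrac{\pi^2}{2B}+u\big(1+2\ell+\log\tfrac1u\big)\\
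&\le4\ell+\tfrac{\pi^2}{2B}+u\big(5-2\ell+\log\tfrac1u\big)\le4\ell+\tfrac{\pi^2}{2B}+\e^4\eps^2 .
\end{align*}
The last two terms are at most $0.42$ and $0.22$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{explicit}]
Since $K\ge\frac12$ and $\kappa_d\ge d$, the hypothesis gives $2d\eps^2(4\ell+1)\le4\eps\le\frac14$. Hence $K\eps B\le(1-2d\eps^2)\theta$.

Fix $E$ and $y$. Almost surely $E\notin\sigma(H_\Th)$ for all finite $\Th$. For $x,y\in\Th$ use \eqref{schur} with $S=\{x\}$, and write
\[
a_\Th(x)=T_{xx},\qquad h_\Th(x)=k_x(y),\qquad M_\Th(x)=\E\big[|h_\Th(x)|\,w(a_\Th(x))\big].
\]
Then $M_\Th(y)\le1$.

Let $x\ne y$ and $\Th'=\Th\setminus\{x\}$. By \eqref{schur} and \eqref{rankone},
\[
F:=h_\Th(x)=\sum_{u\in\Th',\ u\sim x}F_u,\qquad F_u=\frac{\eps h_{\Th'}(u)}{r_u},\qquad r_u=\omega_u-a_{\Th'}(u).
\]
We have
\begin{equation}\label{select}
(1-2d\eps^2)|F|\le\sum_{u;\ F_u\ne0}|F_u|\,\Upsilon(F/F_u).
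\end{equation}
To see this, let $F>0$. The terms with $F_u\ge\eps^2F$ sum to at least $(1-2d\eps^2)F$, and each of them contributes $\min\{F,F_u\}$ to the right side.

Fix $u$ and all potentials except $\omega_u$, and suppose $h_{\Th'}(u)\ne0$. Applying \eqref{rankone} in $\Th'$ at the site $u$ gives
\[
F/F_u=\zeta+\xi r_u,\qquad a_\Th(x)=a_0+\eps^2\zeta^2/r_u .
\]
Here $\zeta=\langle n_x,k_u\rangle$, and $\zeta,\xi,a_0$ do not depend on $\omega_u$. Multiply \eqref{select} by $w(a_\Th(x))$, and integrate its $u$-th term over $\omega_u$ using Lemma~\ref{onestep}. This gives
\[
M_\Th(x)\le\theta\sum_{u\in\Th',\ u\sim x}M_{\Th'}(u).
\]
By iteration, $M_\Th(x)$ is at most the sum of $\theta^{|\gamma|}$ over the self-avoiding walks $\gamma$ from $x$ to $y$. This sum is at most $C\e^{-m_*\|x-y\|}$.

Finally, $G_\Th(x,y;E)=h_\Th(x)/(\omega_x-a_\Th(x))$, and $\int|v-a|^{-s}\mu(dv)\le Cw(a)^s$ for $0<s<1$. Jensen's inequality yields $\E|G_\Th(x,y;E)|^s\le CM_\Th(x)^s$.
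\end{proof}

\appendix
\section{Resolvent formulas}\label{app}

Let $S\subset\Th$ be finite sets, and let $E\notin\sigma(H_{\Th\setminus S})$ be real. For $x\in S$ let $n_x$ be the indicator function of the neighbors of $x$ in $\Th\setminus S$. For $x,y\in S$ put
\begin{equation}\label{schur}
k_x=\delta_x+\eps G_{\Th\setminus S}(E)n_x,\qquad T_{xy}=E\delta_{xy}+\eps\one_{\{x\sim y\}}+\eps^2\langle n_x,G_{\Th\setminus S}(E)n_y\rangle .
\end{equation}
These do not depend on the potential in $S$. Direct computation gives
\begin{equation}\label{schur2}
(H_\Th-E)k_y=\sum_{x\in S}(\omega_x\delta_{xy}-T_{xy})\delta_x,\qquad\frac{dT_{xy}}{dE}=\langle k_x,k_y\rangle .
\end{equation}
For $S=\{x\}$, with $G_{\Th\setminus\{x\}}$ extended by zero, the Schur complement formula reads
\begin{equation}\label{rankone}
G_\Th(u,v;E)=G_{\Th\setminus\{x\}}(u,v;E)+\frac{k_x(u)k_x(v)}{\omega_x-T_{xx}}.
\end{equation}
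Lastly, apply Boole's identity (see \cite{AW}) to the positive and negative parts of a spectral measure. For real vectors $g,h$ and $t>0$ it gives
\begin{equation}\label{weak}
\big|\{E\in\R;\ |\langle g,G_\Th(E)h\rangle|>t\}\big|\le4\|g\|\|h\|/t .
\end{equation}

\end{document}
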